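\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\Ab{{\mathbb A}}
\def\kf{{\mathbf k}}
\def\Ac{{\mathcal A}}
\def\Dc{{\mathcal D}}
\def\Lc{{\mathcal L}}
\def\Vc{{\mathcal V}}
\def\af{{\mathfrak a}}
\def\mf{{\mathfrak m}}
\def\AV{\Ac\Vc}
\def\AUV{\Ac\# U(\Vc)}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$\AV$ modules of polynomial growth]{$\AV$ modules of polynomial growth on smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
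Let $\Ac$ and $\Vc$ be the functions and the vector fields on a smooth affine variety $X$ of dimension $n$. We prove that every finitely generated $\AV$ module of Gelfand--Kirillov dimension less than $2n$ is differentiable, and hence is locally given by the formula of a gauge module. The bound is sharp. We deduce this from a theorem that needs no action of $\Ac$: a finitely generated $\Vc$ module of dimension less than $rn$ is annihilated by all tensors in $\Vc^{\otimes r}$ that vanish to a high enough order on the diagonals of $X^r$. This is sharp for every $r$. As an application, the nontrivial simple $\Vc$ modules of minimal growth are precisely the nontrivial simple quotients of simple holonomic $\AV$ modules.
\end{abstract}

\maketitle

\section{Introduction}

The vector fields on a smooth irreducible affine variety $X$ form a simple infinite-dimensional Lie algebra $\Vc$, which may have no nonzero semisimple or nilpotent elements~\cite{BF2}. In the absence of weights, its representations have mostly been studied together with an action of the algebra $\Ac$ of functions on $X$. An $\AV$ module~\cite{BFN} carries both actions, subject to
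$$\eta(fm)=\eta(f)m+f(\eta m),\qquad \eta\in\Vc,\ f\in\Ac.$$

Billig, Ingalls and Nasr~\cite{BIN} proved that an $\AV$ module on affine space which is finitely generated over $\Ac$ is a gauge module. In such a module a vector field acts through a flat connection and finitely many of its own derivatives. They used the isomorphism $\AUV\cong\Dc\otimes U(\Lc_+)$, also found in~\cite{XL}, where $\Dc$ is the Weyl algebra and $\Lc_+$ consists of the vector fields vanishing at the origin. On a general variety the isomorphism holds in \'etale charts after a completion~\cite{BI1}; a global version for algebraic groups is given in~\cite{BI2}. The modules described in this way by a finite formula are the \emph{differentiable} ones, for which the action $\Vc\to\End_\kf(M)$ is a differential operator. Thus the problem is to decide which modules are differentiable.

Bouaziz and Rocha~\cite{BoR} showed that finite generation over $\Ac$ suffices on every $X$. Billig and Bouaziz~\cite{BB} conjectured that it is enough to be \emph{holonomic}, that is, finitely generated of Gelfand--Kirillov dimension $n=\dim X$. Billig and Rocha proved this for $X=\Ab^n$ in~\cite{BR1}. Their later study of holonomic modules on general varieties~\cite{BR2} takes differentiability as a hypothesis.

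Our first result (Theorem~\ref{AVthm}) gives the exact threshold. On every smooth irreducible affine variety, for a finitely generated $\AV$ module $M$,
$$\GK M<2n\quad\Longrightarrow\quad M\ \text{is differentiable},$$
and this fails at $2n$. In particular, the conjecture holds for $\AV$ modules on all smooth affine varieties; Remark~\ref{completed} compares this with its formulation for completed algebras. For $n\geq 2$ the range is larger than that of~\cite{BR1} even on affine space.

Our second result (Theorem~\ref{main}) removes the action of $\Ac$ and covers all finite dimensions. View $\Vc^{\otimes r}$ as the sections of a vector bundle on $X^r$. Let $S_r^L\subset U(\Vc)$ be the image of the sections which are divisible by the $L$-th power of the product of the ideals of the diagonals. For a finitely generated $\Vc$ module $M$ we prove that
$$\GK M<rn\quad\Longrightarrow\quad S_r^LM=0\ \text{ for some } L,$$
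and this fails at $rn$. The case $r=1$ is a Bernstein inequality: a nontrivial $\Vc$ module has dimension at least $n$. For $r=2$ and $X=\Ab^1\setminus\{0\}$, the space $S_2^L$ is spanned by the differentiators $\sum_j(-1)^j\binom Lj e_{a-j}e_{b+j}$, which Billig and Futorny~\cite{BF1} used to classify cuspidal modules. The theorem also shows that a finitely generated $\Vc$ module of polynomial growth is never faithful over $U(\Vc)$. In the opposite direction, Iyudu and Sierra~\cite{IS} proved that every proper quotient of the enveloping algebra of the Witt algebra has polynomial growth.

The proof starts from a dimension count in the spirit of Joseph's proof of Bernstein's inequality (see \cite[\S9.4]{Co}). This count loses a factor of two, and it gives relations that hold only in a bounded range of degrees. We remove the restriction on degrees by induction on the range. We then recover the factor of two, lowering $r$ one step at a time, by deforming the annihilator of a generic vector.

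Section 2 fixes the notation. We treat $\Vc$ modules in Section 3 and $\AV$ modules in Section 4. In Section 5 we realize every nontrivial simple $\Vc$ module of polynomial growth as a quotient of a differentiable module of the same dimension.

\section{Definitions and Notations}

The field $\kf$ is algebraically closed of characteristic zero, and $X\subset\Ab^s$ is a smooth irreducible closed subvariety of dimension $n\geq1$, with coordinates $x_1,\dots,x_s$. We write $\Ac=\kf[X]$, $\Vc=\Der\Ac$ and $U=U(\Vc)$. An $\AV$ module is a module over the smash product $\Ac\#U$. Let $\Delta\subset\Ac\otimes\Ac$ be the ideal of the diagonal. The subspace $\Ac\#\Vc=\Ac\otimes\Vc$ of $\Ac\# U$ is a module over $\Ac\otimes\Ac$, and an $\AV$ module is \emph{$N$-differentiable} if it is annihilated by $\Delta^N(\Ac\#\Vc)$. It is \emph{differentiable} if this holds for some $N$.

Let $\Ac(d)$ be the space of functions given by polynomials of degree at most $d$. Fix a finite-dimensional subspace $\Vc(0)$ that generates $\Vc$ over $\Ac$, and put $\Vc(d)=\Ac(d)\Vc(0)$.

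Bouaziz~\cite{Bo} proved that the Lie algebra $\Vc$ is finitely generated; the appendix to his paper contains a short algebraic proof. We need a linear bound on the length of the expressions, so we give an argument. It uses a commutator identity of the kind found in~\cite{BF2,BoR}.

\begin{lemma}\label{gen}
There is a finite-dimensional subspace $C\subset\Vc$ such that the spaces $U_d=(\kf+C)^d\subset U$ satisfy $\Vc(d)\subset U_{2d+1}$ for all $d\geq 0$.
\end{lemma}

\begin{proof}
For $f\in\Ac$ and $\eta,\xi,\zeta\in\Vc$, expanding the brackets gives
$$[f^2\eta,[\xi,\zeta]]-2[f\eta,[f\xi,\zeta]]+[\eta,[f^2\xi,\zeta]]=-2\zeta(f)\bigl(\eta(f)\xi+\xi(f)\eta\bigr).$$
The right side is $\Ac$-linear in $\zeta$ and in $\eta$, so these operators on $\zeta$ span an $\Ac$-submodule of $\End_\Ac(\Vc)$. Taking $\xi=\eta$, we see that its image in the fibre $\End(T_pX)$ contains all rank one operators of nonzero trace. These span the fibre. By Nakayama's lemma the submodule is all of $\End_\Ac(\Vc)$.

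Choose a finite-dimensional $C\supset\Vc(0)$ such that multiplication by each $x_a$ lies in the span of $\ad(C)\ad(C)$. Then $\Vc(d+1)\subset\Vc(d)+[C,[C,\Vc(d)]]$, and the claim follows by induction.
\end{proof}

If a $\Vc$ module $M$ is generated by a finite-dimensional subspace $M_0$, we put $M_d=U_dM_0$ and
$$\GK M=\limsup_{d\to\infty}\frac{\log\dim M_d}{\log d}.$$
This does not depend on the choices. The dimension of a finitely generated $\AV$ module is defined in the same way, using the generating subspace $\Ac(1)+C$ of $\Ac\#U$.

Put $B_k=\Ac^{\otimes k}$ and $T_k=\Vc^{\otimes k}$. Then $B_k$ is a domain, $T_k$ is a $B_k$ module, and $\Vc$ acts diagonally on both. A superscript $(i)$ denotes the $i$-th tensor factor. Let $B_k(d)$ be the functions of total degree at most $d$, and let $T_k(d)=B_k(d)\Vc(0)^{\otimes k}$. For large $d$, $\dim B_k(d)$ is a polynomial in $d$ of degree $kn$.

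Let $\Delta_{ij}\subset B_k$ be the ideal generated by the linear forms $x_a^{(i)}-x_a^{(j)}$, and let
$$I_k=\prod_{i<j}\Delta_{ij}.$$
For a product $\af$ of ideals $\Delta_{ij}$, we denote by $[\af]$ the span of the products of these linear forms, one from each factor. For the empty product, $I_1=\Ac$ and $[I_1]=\kf$. Let $\mu:T_k\to U$ be the multiplication map, and define
$$S_k^N=\mu(I_k^NT_k),\qquad S_k^N(d)=\mu\bigl([I_k^N]\,T_k(d)\bigr).$$
Thus $S_k^N=\bigcup_dS_k^N(d)$ and $S_1^N(d)=\Vc(d)$. When $O(\,\cdot\,)$ appears as a degree, the implied constant depends only on $X$, on the fixed choices and on the number of tensor factors.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] We have $S_k^N(d)\subset U_{O(d+N+1)}$, and $S_k^{N'}(d)\subset S_k^N(d+O(N'-N))$ for $N'\geq N$.
\item[(b)] We have $S_k^N(d)\,U_e\subset U_e\,S_k^N(d+O(e))$. In particular, the vectors annihilated by $S_k^N$ in a $\Vc$ module form a submodule.
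\item[(c)] If $z\in\Delta_{i,i+1}^2T_k$, then $\mu(z)$ is unchanged when the factors $i$ and $i+1$ of $z$ are interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions and Lemma~\ref{gen}. For $\eta\in C$ we have $[\eta,\mu(z)]=\mu(\eta z)$ and $\eta[\Delta_{ij}]\subset[\Delta_{ij}]B_k(O(1))$. By the Leibniz rule, $[C,S_k^N(d)]\subset S_k^N(d+O(1))$ with a constant independent of $N$. This gives (b). Finally,
\begin{equation}\label{bracket}
[f\eta,g\xi]=fg[\eta,\xi]+f\eta(g)\xi-g\xi(f)\eta
\end{equation}
involves only first derivatives of $f\otimes g$ along the diagonal. So the bracket vanishes on $\Delta^2T_2$, which proves (c).
\end{proof}

\section{Annihilators of $\Vc$ modules of polynomial growth}

This section is devoted to the following result.

\begin{theorem}\label{main}
Let $M$ be a finitely generated $\Vc$ module and let $r\geq1$. If $\GK M<rn$, then $S_r^LM=0$ for some $L$. For every $r$ there is a cyclic $\Vc$ module of dimension $rn$ which is not annihilated by any $S_r^L$.
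\end{theorem}

We begin with three lemmas that make no reference to growth. The first one writes each vector field in a product as a commutator.

Label the factors of $T_{2k}$ by $1,\dots,k,1',\dots,k'$, and write $x$ and $x'$ for the two groups of variables. For $G\in B_{2k}$ let $\overline G\in B_k$ be its restriction to $x'=x$. Put
$$J=\prod_{i<j}\Delta_{ij}\Delta_{ij'}\Delta_{i'j}\Delta_{i'j'},$$
so that restriction maps $[J^N]$ onto $[I_k^{4N}]$. A \emph{choice} $\sigma$ selects one label $i^*$ from each pair $\{i,i'\}$; the other label is called $i^{**}$. For $z\in J^2T_{2k}$, let $\mu_\sigma(z)\in U$ be the product of the factors of $z$ in any order in which each $i^*$ precedes $i^{**}$. By Lemma~\ref{basic}(c), all such orders give the same result.

\begin{lemma}\label{split}
There is a linear map $w\mapsto\widetilde w$ from $\Vc(0)^{\otimes k}$ to $T_{2k}$ such that
\begin{equation}\label{spl}
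\mu(\overline G\,w)=\sum_\sigma\pm\,\mu_\sigma(G\,\widetilde w)\qquad\text{for all }G\in J^2,
\end{equation}
with signs depending only on $\sigma$. Consequently, for $N\geq2$,
\begin{equation}\label{square}
S_k^{4N}(d)\subset S_k^N(d+O(N))\;S_k^N(d+O(N)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bracket}, the bracket restricts to a map $\beta:\Delta T_2\to\Vc$ which is $\Ac\otimes\Ac$-linear, where $f\otimes g$ acts on $\Vc$ as $fg$. Its image contains all elements $[\eta,f\eta]-[f\eta,\eta]=2\eta(f)\eta$. These span every fibre of $\Vc$, so $\beta$ is onto. Choose a linear section of $\beta$ over $\Vc(0)$, and let $w\mapsto\widetilde w$ be its $k$-th tensor power, with the $i$-th copy placed in the factors $i,i'$. Then $\overline Gw=\beta^{\otimes k}(G\widetilde w)$. Expanding the $k$ commutators in $U$ gives \eqref{spl}.

For \eqref{square}, take $G\in[J^N]B_{2k}(d)$ and use the order $1^*,\dots,k^*,1^{**},\dots,k^{**}$. For each $\sigma$, the product $J^N$ contains the factors $I_k^N(x^*)$ and $I_k^N(x^{**})$, and its remaining factors have total degree $O(N)$.
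\end{proof}

By linearity, \eqref{spl} remains valid if we attach further tensor factors on the left and allow $G$ to depend on them.

Next we write $y$ for the first $k$ factors of $B_{k+r}$ and $x$ for the last $r$ factors. Let $\Lambda_i$ be the product of the ideals of the $k$ diagonals $y^{(j)}=x^{(i)}$. Then $I_k(y)\Lambda_i$ is the ideal $I_{k+1}$ in the variables $(y,x^{(i)})$.

\begin{lemma}\label{div}
Let $F\in B_r(d)$. Then $F(x)$ is congruent modulo $\sum_i[\Lambda_i^N]B_{k+r}(d)$ to an element of $B_k(d)\otimes B_r(skrN)$.

Consequently, let $Z\subset T_r$ be a subspace and let $v$ be a vector in a $\Vc$ module, such that
\begin{equation}\label{divhyp}
\mu\Bigl([I_k^N(y)\Lambda_i^N]\,B_{k+r}(2d)\,\bigl(\Vc(0)^{\otimes k}\otimes Z\bigr)\Bigr)v=0,\qquad i=1,\dots,r.
\end{equation}
Then
$$S_k^N(d)\,\mu(B_r(d)Z)\,v\subset S_k^N(2d)\,\mu(B_r(skrN)Z)\,v.$$
\end{lemma}

\begin{proof}
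The polynomial $\prod_j(x_a^{(i)}-y_a^{(j)})^N$ lies in $[\Lambda_i^N]$. It is homogeneous, and monic of degree $kN$ in $x_a^{(i)}$. Divide a polynomial representing $F$ by these $sr$ polynomials. The total degree does not increase, and the remainder has degree less than $kN$ in each $x_a^{(i)}$. The second claim follows by substituting this expression for $F$.
\end{proof}

The third lemma is a variant of the fact that the algebra of differential operators on a smooth affine variety has filter dimension one~\cite{Bav}.

\begin{lemma}\label{simple}
There are a constant $c$ and a finite-dimensional space $E\ni1$ of differential operators of order at most one on $B_k$, such that $1\in E^{cN}F$ for all $N\geq1$ and all nonzero $F\in B_k(N)$.
\end{lemma}

\begin{proof}
Let $p\in X^k$. A general linear projection $t:X^k\to\Ab^{kn}$ is finite, and is \'etale at $p$. Choose $h\in B_k$ with $h(p)\neq0$ such that the derivations $\tau_i=h\,\partial/\partial t_i$ preserve $B_k$.

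Fix generators of $B_k$ as a $\kf[t]$ module. Multiplication by $F$ is represented on them by a matrix with entries of degree $O(N)$, and $F$ is a root of its characteristic polynomial. After cancelling a power of $F$, the constant term is a nonzero polynomial $g\in\kf[t]$ of degree $O(N)$ which lies in $B_k(O(N))F$. Some derivative of $g$ of order $O(N)$ is a nonzero constant. For any $g'\in\kf[t]$ we have
$$\bigl(h\tau_i-j\tau_i(h)\bigr)(h^jg')=h^{j+2}\,\frac{\partial g'}{\partial t_i}.$$
Hence $h^j\in E^{O(N)}F$ for some $j=O(N)$, provided $E$ contains $B_k(1)$ and all $h\tau_i$ and $\tau_i(h)$.

Finitely many of the functions $h$ satisfy a relation $\sum a_lh_l=1$. Include in $E$ the operators needed for each of them, together with the $a_l$ and $h_l$. Expanding a power of this relation with exponent $O(N)$ gives $1\in E^{O(N)}F$.
\end{proof}

From now on $M$ is a finitely generated $\Vc$ module, and $K$ and $N$ denote positive integers. We consider the following truncated form of the conclusion of Theorem~\ref{main}:
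\begin{equation}\tag{$*_k$}
\text{for every $K$, \ $S_k^N(KN)\,M_{KN}=0$ \ for all sufficiently large $N$.}
\end{equation}

\begin{lemma}\label{oneF}
Suppose there is a constant $b$ with the following property: for every $K$ and all sufficiently large $N$, some nonzero $F\in B_k(bN)$ satisfies $\mu(F\,T_k(KN))M_{KN}=0$. Then $(*_k)$ holds.
\end{lemma}

\begin{proof}
Let $\af_d=\{F\in B_k\mid\mu(F\,T_k(d))M_d=0\}$. Call a linear operator on $B_k$ \emph{bounded} if for some $c$ it maps $\af_{d+c}$ into $\af_d$ for all $d$. Bounded operators form an algebra containing $B_k$. This algebra also contains the diagonal action of each $\eta\in\Vc$, because
$$\mu(\eta(F)z)=[\eta,\mu(Fz)]-\mu(F\,\eta z).$$

We claim that $\theta\tau$ is bounded for all $\theta\in I_k$ and $\tau\in\Der B_k$. It suffices to treat $\tau=\eta^{(i)}$ and $\theta=\prod_{j\neq i}(f_j^{(i)}-f_j^{(j)})$ with $f_j\in\Ac$, since such products generate an ideal containing $I_k$. In this case
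$$\theta\eta^{(i)}=\sum_{l=1}^k\ \prod_{j\neq i}\bigl(f_j^{(l)}-f_j^{(j)}\bigr)\,\eta^{(l)}.$$
Expanding the product shows that this is a $B_k$-linear combination of diagonally acting vector fields, which proves the claim.

Let $\theta_1,\dots,\theta_q$ be a basis of $[I_k]$, and let $\theta$ be one of its elements. For $D=\tau+g\in E$, with $\tau$ a derivation and $g\in B_k$, we have
$$\theta^{j+1}D(G)=\theta D(\theta^jG)-j\,\tau(\theta)\,\theta^jG.$$
The operators $\theta D$ and $\tau(\theta)$ are bounded, uniformly for $D\in E$. So there is $c_1$ such that $F\in\af_{d+c_1j}$ implies $\theta^jE^jF\subset\af_d$.

Apply this to the given $F$. By Lemma~\ref{simple}, there is $c_2$ independent of $K$ and $N$ such that $\theta_l^{c_2N}\in\af_{(K-c_1c_2)N}$ for all $l$, whenever $K>c_1c_2$ and $N$ is large. A product of $qc_2N$ of the $\theta_l$ is divisible by some $\theta_l^{c_2N}$, with a quotient of degree $O(c_2N)$. Hence there is $c_3$, also independent of $K$ and $N$, such that
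$$S_k^{qc_2N}\bigl((K-c_3)N\bigr)\,M_{(K-c_3)N}=0$$
for every $K>c_3$ and all large $N$. Since $K$ is arbitrary, $(*_k)$ follows from Lemma~\ref{basic}(a).
\end{proof}

\begin{lemma}\label{count}
If $\dim M_d=O(d^\alpha)$ and $kn>2\alpha$, then $(*_k)$ holds.
\end{lemma}

\begin{proof}
Fix $G_0\in J^2$ with $\overline G_0\neq0$, and fix $c$ such that $G_0\widetilde w\in T_k(c)\otimes T_k(c)$ for all $w\in\Vc(0)^{\otimes k}$. Let $K$ be given, and let $K'$ be a large multiple of $K$. Consider the linear map
$$B_k(N)\to\Hom\bigl(T_k(c)\otimes M_{K'N},\,M_{O(K'N)}\bigr),\qquad F\mapsto\bigl(z\otimes m\mapsto\mu(Fz)m\bigr).$$
For fixed $K'$ the target has dimension $O(N^{2\alpha})$. So for large $N$ the kernel contains some $F\neq0$.

For $H\in B_k(KN)$, apply \eqref{spl} to $G=G_0F(x)H(x')$. Compute $\mu_\sigma$ in the following order: first the primed labels selected by $\sigma$, then $1,\dots,k$, then the other primed labels. This shows that
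$$\mu_\sigma(G\widetilde w)\in U\,\mu(F\,T_k(c))\,U_{O(KN)}.$$
This space annihilates $M_{KN}$ if $K'$ was chosen large enough. Thus $\mu(\overline G_0F\,T_k(KN))M_{KN}=0$, and Lemma~\ref{oneF} applies.
\end{proof}

The next lemma removes the truncation.

\begin{lemma}\label{boot}
If $(*_r)$ holds, then $S_r^LM=0$ for some $L$.
\end{lemma}

\begin{proof}
For $1\leq k\leq r$ consider the statement $(H_k)$: there is $L\geq2$ such that for every $K$,
$$S_k^N(KN)\,U_{KN}\,S_r^L(KN)\,M_0=0\quad\text{for all sufficiently large }N.$$
By Lemma~\ref{basic}(b), omitting $U_{KN}$ gives an equivalent statement. Clearly $(*_r)$ implies $(H_r)$. Moreover, $(H_1)$ implies the lemma. Indeed, it gives $\Vc\,S_r^LM\subset\Vc\,U\,S_r^LM_0=0$, and $S_r^{4L}\subset U\,\Vc\,S_r^L$ by \eqref{square}. It remains to deduce $(H_k)$ from $(H_{k+1})$ for $1\leq k<r$. Suppose that $(H_{k+1})$ holds with the constant $L_0$.

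\smallskip
\emph{Step 1.} We claim that for every $K$, all large $N$ and all $i\leq r$,
\begin{equation}\label{mixed}
\mu\Bigl([I_k^N(y)\,\Lambda_i^N\,I_r^{4L_0}(x)]\,T_{k+r}(KN)\Bigr)M_0=0.
\end{equation}
Put $N_0=\lfloor N/2\rfloor$ and apply \eqref{spl} to the last $r$ factors. Every function in $[I_k^N(y)\Lambda_i^NI_r^{4L_0}(x)]B_{k+r}(KN)$ is the restriction to $x'=x$ of some
$$G\in[I_k^{N_0}(y)\,\Lambda_i^{N_0}\,\Lambda_{i'}^{N_0}\,J^{L_0}]\,B_{k+2r}(O(KN)).$$
Compute $\mu_\sigma$ in the following order: the factors $y$, then $i^*$, then the other starred labels, then $1^{**},\dots,r^{**}$. For $N\geq L_0$ the result lies in
$$S_{k+1}^{N_0}(O(KN))\;U_{O(KN)}\;S_r^{L_0}(O(KN)).$$
This space annihilates $M_0$ by $(H_{k+1})$, which proves \eqref{mixed}.

\smallskip
\emph{Step 2.} Put $c=skr$. For every $K$ there is a threshold, independent of $L$, such that for $N$ above it and $4L_0\leq L\leq N$ we have
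\begin{align}
S_k^N(KN)\,S_r^L(KN)\,M_0&\subset S_k^N(2KN)\,S_r^L(cN)\,M_0,\label{red1}\\
S_k^N(KN)\,S_k^N(KN)\,v&\subset S_k^N(2KN)\,S_k^N(cN)\,v\qquad\text{for }v\in S_r^L(KN)M_0.\label{red2}
\end{align}
For \eqref{red1}, apply Lemma~\ref{div} with $Z=[I_r^L]\Vc(0)^{\otimes r}$. Since $Z\subset[I_r^{4L_0}]T_r(O(N))$, its hypothesis follows from \eqref{mixed}.

For \eqref{red2}, apply Lemma~\ref{div} with $k$ in place of $r$ and $Z=[I_k^N]\Vc(0)^{\otimes k}$. By Lemma~\ref{basic}(c), we may move the factor $x^{(i)}$ next to the factors $y$. So the operators in \eqref{divhyp} lie in $S_{k+1}^N(O(KN))U_{O(KN)}$. They annihilate $v\in S_r^{L_0}(O(KN))M_0$ by $(H_{k+1})$.

\smallskip
\emph{Step 3.} For a given $L\geq4L_0$, let $Q(N,K)$ be the statement
$$S_k^N(KN)\,S_r^L(KN)\,M_0=0.$$
Put $K_0=8c$. We claim that for every $K$ there is $N(K)$, independent of $L$, such that
\begin{equation}\label{prop}
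Q(N,K_0)\Longrightarrow Q(N_1,K)\qquad\text{if }N\geq\max(L,N(K))\text{ and }4N\leq N_1\leq8N.
\end{equation}
By Lemma~\ref{basic}(a) and \eqref{square}, there is $K_1\geq K_0$, depending only on $K$, with
$$S_k^{N_1}(2KN_1)\subset S_k^N(K_1N)\,S_k^N(K_1N).$$
Using \eqref{red1}, then this inclusion, and then \eqref{red2}, we obtain
\begin{align*}
S_k^{N_1}(KN_1)\,S_r^L(KN_1)\,M_0
&\subset S_k^{N_1}(2KN_1)\,S_r^L(K_0N)\,M_0\\
&\subset S_k^N(K_1N)\,S_k^N(K_1N)\,S_r^L(K_0N)\,M_0\\
&\subset S_k^N(2K_1N)\,S_k^N(cN)\,S_r^L(K_0N)\,M_0.
\end{align*}
The last space is zero by $Q(N,K_0)$. This proves \eqref{prop}.

By $(*_r)$ we may now choose $L\geq\max(4L_0,N(K_0))$ with $S_r^L(4K_0L)M_0=0$. Then $Q(N,K_0)$ holds for $L\leq N\leq4L$. Applying \eqref{prop} with $K=K_0$ and $N=\lfloor N_1/4\rfloor$, we get $Q(N,K_0)$ for all $N\geq L$ by induction. One more application of \eqref{prop} gives $Q(N_1,K)$ for every $K$ and all large $N_1$. This is $(H_k)$.
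\end{proof}

Once an untruncated relation is known, the division argument takes a simpler form. Suppose that $S_{k+1}^LM=0$ with $k\geq1$ and $L\geq2$. Given $u\in S_k^L$ and $F\in B_k$, there are finitely many $u_p\in S_k^L$ and $F_p\in B_k(sk^2L)$ such that
\begin{equation}\label{CH}
u\,\mu(Fz)=\sum_pu_p\,\mu(F_pz)\quad\text{on $M$, for all }z\in I_k^2T_k.
\end{equation}
To see this, apply the first part of Lemma~\ref{div} with $r=k$ and $N=L$. By Lemma~\ref{basic}(c), the terms coming from $\Lambda_i^L$ lie in $S_{k+1}^LU$.

\begin{lemma}\label{descent}
Let $k\geq1$. If $S_{k+1}^LM=0$ for some $L$, and $\dim M_d=O(d^\alpha)$ with $\alpha<kn$, then $(*_k)$ holds.
\end{lemma}

\begin{proof}
We may assume $L\geq2$. Fix a nonzero $\theta\in I_k^2$ and some $G_0\in J^L$ with $\overline G_0\neq0$. Let $K$ be given and let $N$ be large. For $m\in M_{KN}$ define
$$\Phi_m:B_k(N)\to\Hom\bigl(T_k(sk^2L),\,M_{O(KN)}\bigr),\qquad\Phi_m(F)(z)=\mu(F\theta z)m.$$
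For fixed $K$ the target has dimension $O(N^\alpha)$, so every $\Phi_m$ has a nonzero kernel.

Suppose that $\Phi_m(F)=0$. Then $S_k^L\,\mu(F\theta\,T_k)m=0$ by \eqref{CH}. For $H\in B_k$, apply \eqref{spl} to
$$G=G_0\,H(x)\prod_\sigma(F\theta)(x^{**}),$$
where the variables $x^{**}$ in each factor are those determined by $\sigma$. Using the order $1^*,\dots,k^*,1^{**},\dots,k^{**}$, we find that each $\mu_\sigma(G\widetilde w)$ lies in $S_k^L\,\mu(F\theta\,T_k)$. Therefore
\begin{equation}\label{onevector}
\Phi_m(F)=0\quad\Longrightarrow\quad\mu\bigl(\overline G_0(F\theta)^{2^k}\,T_k\bigr)m=0.
\end{equation}

Choose $m\in M_{KN}$ so that $\Phi_m$ has maximal rank, and let $F\neq0$ be in its kernel. Let $m'\in M_{KN}$ be arbitrary. The rank of $\Phi_m+t\Phi_{m'}$ over $\kf(t)$ equals its rank at $t=0$. By Cramer's rule there is $F_t\in B_k(N)[t]$ with $F_0=F$ and $\Phi_{m+tm'}(F_t)=0$ for all $t\in\kf$. Write
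$$\overline G_0(F_t\theta)^{2^k}=P_0+tP_1+\cdots.$$
Here $P_0\neq0$ does not depend on $m'$. Apply \eqref{onevector} to $m+tm'$ and compare the coefficients of $1$ and $t$. For all $z\in T_k$ we get
$$\mu(P_0z)m=0,\qquad\mu(P_0z)m'+\mu(P_1z)m=0.$$
Replacing $z$ by $P_0z$ in the second equation gives $\mu(P_0^2z)m'=-\mu(P_0P_1z)m=0$. Thus $\mu(P_0^2T_k)M_{KN}=0$. Since $P_0^2\in B_k(2^{k+2}N)$ for large $N$, Lemma~\ref{oneF} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\alpha$ with $\GK M<\alpha<rn$, so that $\dim M_d=O(d^\alpha)$. By Lemmas~\ref{count} and~\ref{boot}, $M$ is annihilated by some $S_{2r}^L$. If $k\geq r$ and $M$ is annihilated by some $S_{k+1}^L$, then it is annihilated by some $S_k^{L'}$, by Lemmas~\ref{descent} and~\ref{boot}. Descending to $k=r$ proves the first assertion.

For the second, choose $f\in\Ac$ and $\eta\in\Vc$ with $\eta(f)\neq0$, and let $M=Uf^{\otimes r}\subset B_r$. Since $M_d\subset B_r(O(d))$ for large $d$, we have $\GK M\leq rn$. Let $L\geq r$ and $G=\prod_{i<j}(f^{(i)}-f^{(j)})^{2L}$. Expand the action of $\mu(G\,\eta^{\otimes r})$ on $B_r$. A term in which two of the vector fields act on the same tensor factor involves derivatives of $G$ of order less than $r$ on a diagonal, so it vanishes. The other terms give
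$$\mu(G\,\eta^{\otimes r})\,f^{\otimes r}=r!\,G\,\eta(f)^{\otimes r}\neq0.$$
Hence no $S_r^L$ annihilates $M$, and $\GK M=rn$ by the first assertion.
\end{proof}

The last computation shows that $S_r^L\neq0$. Recalling that $S_1^L=\Vc$, we obtain the following.

\begin{corollary}\label{bern}
Let $M$ be a finitely generated $\Vc$ module. If $\Vc M\neq0$, then $\GK M\geq n$. If $\GK M<\infty$, then the annihilator of $M$ in $U(\Vc)$ is nonzero.
\end{corollary}

\section{$\AV$ modules of dimension less than $2n$}

\begin{theorem}\label{AVthm}
Every finitely generated $\AV$ module $M$ with $\GK M<2n$ is differentiable. There is a cyclic $\AV$ module of dimension $2n$ which is not differentiable.
\end{theorem}

\begin{proof}
Let $M_0$ be a finite-dimensional generating subspace. The $\Vc$ module $U\Ac(1)M_0$ is finitely generated of dimension less than $2n$. By Theorem~\ref{main} it is annihilated by $S_2^L$ for some $L\geq2$. Hence $[S_2^L,x_a]M_0=0$ for all $a$.

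In $\Ac\#U$ we have $[\eta\xi,f]=\eta(f)\#\xi+\xi(f)\#\eta+\eta(\xi(f))$. Fix $\eta,\xi\in\Vc$ and an index $a$. For $G\in\Delta^L$, let $G^{\rm op}$ be obtained by interchanging the two factors. Then
$$\Psi(G):=\bigl[\mu(G\,(\eta\otimes\xi)),\,x_a\bigr]=G\cdot(\eta(x_a)\#\xi)+G^{\rm op}\cdot(\xi(x_a)\#\eta).$$
The term lying in $\Ac$ vanishes because $G\in\Delta^2$. For $g\in\Ac$ it follows that
$$\Psi((1\otimes g)G)-g\,\Psi(G)=(1\otimes g-g\otimes1)\,G\cdot(\eta(x_a)\#\xi),$$
and this element annihilates $M_0$. The functions $\eta(x_a)$ span $\Ac$ as $\eta$ and $a$ vary, since they span an ideal with no zeros on $X$. So $\Delta^{L+1}(\Ac\#\Vc)$ annihilates $M_0$. This subspace commutes with $\Ac$ and is stable under $\ad\Vc$, so it annihilates $M$.

For the example, let $\Vc$ act diagonally on $\Ac\otimes\Ac$ and let $\Ac$ act on the first factor. Choose $f$ and $\eta$ with $\eta(f)\neq0$, and take the submodule generated by $1\otimes f$. Its dimension is at most $2n$. For nonzero $G\in\Delta^N$, the element $G\cdot(1\#\eta)$ sends $1\otimes f$ to $G\cdot(1\otimes\eta(f))\neq0$. So this module is not differentiable, and its dimension is $2n$.
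\end{proof}

If an $\AV$ module is generated over $\Ac$ by a finite-dimensional subspace $M_0$, then $M_d\subset\Ac(O(d))M_0$, and its dimension is at most $n$. Thus Theorem~\ref{AVthm} contains the differentiability of modules of finite type~\cite{BIN,BoR}, without a bound on the order.

The local structure theorem for differentiable modules now gives the gauge formula of~\cite{BIN} for all modules in our range. Let $\mf$ be the ideal of the origin in $\kf[X_1,\dots,X_n]$, and let $\Lc_+=\mf\Der\kf[X_1,\dots,X_n]$.

\begin{corollary}\label{gauge}
Let $M$ be a finitely generated $\AV$ module with $\GK M<2n$. There is $N$ with the following property. Let $Y=\{h\neq0\}\subset X$ be an open set with \'etale coordinates $t_1,\dots,t_n$. Then $M[h^{-1}]$ carries a flat connection $\nabla$ and a commuting $\Ac[h^{-1}]$-linear action $\rho$ of the finite-dimensional Lie algebra $\Lc_+/\mf^{N-1}\Lc_+$, such that $f\,\partial/\partial t_i$ acts by
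$$f\,\nabla_i+\sum_{0<|m|<N}\frac1{m!}\,\frac{\partial^mf}{\partial t^m}\;\rho\Bigl(X^m\frac{\partial}{\partial X_i}\Bigr).$$
\end{corollary}

\begin{proof}
By Theorem~\ref{AVthm}, $M$ is $N$-differentiable for some $N$. Every $N$-differentiable module localizes, and on an \'etale chart it is a module over $\Dc(Y)\otimes U(\Lc_+/\mf^{N-1}\Lc_+)$ with the stated action. This is \cite[Theorem 22 and Proposition 26]{BI1}; see also \cite[Section 2]{BR2}.
\end{proof}

We will also need differentiable modules with several base points. The space $B_k\#\Vc=B_k\otimes\Vc$ is a module over $B_{k+1}$. Put $\Lambda=\prod_{j\leq k}\Delta_{j,k+1}$, and let $R_{k,L}$ be the quotient of $B_k\#U$ by the ideal generated by $\Lambda^L(B_k\#\Vc)$. Modules over $R_{1,L}$ are exactly the $L$-differentiable $\AV$ modules.

\begin{lemma}\label{noeth}
The algebra $R_{k,L}$ is Noetherian. The dimension of a finitely generated nonzero $R_{k,L}$ module $P$ is an integer, and a descending chain of submodules of $P$ has only finitely many factors of that dimension.
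\end{lemma}

\begin{proof}
By Lemma~\ref{div} with $r=1$, the image of $\Vc$ in $R_{k,L}$ lies in $\sum_lB_k\eta_l$ for finitely many $\eta_l\in\Vc$. Give the coordinates of $X^k$ weight $1$, and give the $\eta_l$ a large common weight. Then the commutator of any two generators has weight less than the sum of their weights. We obtain a filtration by finite-dimensional subspaces whose associated graded algebra is commutative and finitely generated. The assertions hold for every algebra with such a filtration, by the theory of Hilbert functions and multiplicities~\cite{MS}.
\end{proof}

\begin{corollary}\label{hol}
Let $M\neq0$ be a finitely generated $\AV$ module. Then $\GK M\geq n$, and $\GK M$ is an integer if it is less than $2n$. If $\GK M<n+1$, then $M$ is holonomic, differentiable and of finite length.
\end{corollary}

\begin{proof}
Since the commutators $[\eta,x_a]=\eta(x_a)$ span $\Ac$, the Lie algebra $\Vc$ acts nontrivially on $U\Ac(1)M_0$. So $\GK M\geq n$ by Corollary~\ref{bern}. The remaining claims follow from Theorem~\ref{AVthm}, Lemma~\ref{noeth} and this inequality applied to subquotients.
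\end{proof}

\begin{remark}\label{completed}
As in~\cite{BR1}, we understand finite generation and growth over the algebra $\AUV$. In~\cite{BB} the conjecture is phrased for sheaves $\mathcal M$ of modules over a completion of this algebra. For a holonomic sheaf and a chart $Y$, Theorem~\ref{AVthm} shows that every finitely generated $\AUV$-submodule of $\mathcal M(Y)$ is differentiable, where $\Ac$ and $\Vc$ are now taken on $Y$. So $\mathcal M(Y)$ is differentiable whenever it is finitely generated over the uncompleted algebra. We do not claim a uniform order for modules that are finitely generated only over the completion.
\end{remark}

\section{Simple $\Vc$ modules of polynomial growth}

In this section we show that an action of functions can always be recovered on a cover of a simple module. For $k=1$, the module $P$ below is the $\Ac$-cover of Billig and Futorny~\cite{BF1}.

\begin{theorem}\label{cover}
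Let $M$ be a nontrivial simple $\Vc$ module with $\GK M<\infty$. Then there are integers $k\geq1$ and $L$ with $kn\leq\GK M$, a finitely generated $R_{k,L}$ module $P$ with $\GK P=\GK M$, and a surjection of $\Vc$ modules $P\to M$. In particular, $\GK M$ is an integer. If $\GK M<2n$, then $P$ is a differentiable $\AV$ module.
\end{theorem}

\begin{proof}
Let $k$ be minimal such that $S_{k+1}^LM=0$ for some $L\geq2$. It exists by Theorem~\ref{main}, and $k\geq1$ since $M$ is nontrivial. Minimality and Theorem~\ref{main} give $kn\leq\GK M$. Minimality, simplicity and Lemma~\ref{basic}(b) show that $S_k^L$ annihilates no nonzero vector of $M$.

The space $\Hom_\kf(B_k,M)$ is a $B_k\#U$ module under
$$(G\varphi)(F)=\varphi(GF),\qquad(\eta\varphi)(F)=\eta\,\varphi(F)-\varphi(\eta(F)).$$
For $z\in I_k^LT_k$ and $m\in M$ put $\varphi_{z,m}(F)=\mu(Fz)m$. Then
$$G\varphi_{z,m}=\varphi_{Gz,m},\qquad\eta\varphi_{z,m}=\varphi_{\eta z,m}+\varphi_{z,\eta m}.$$
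So these maps span a submodule $P$, which is generated by the finite-dimensional space $P_0$ spanned by those with $z\in[I_k^L]\Vc(0)^{\otimes k}$ and $m\in M_0$. The map $\pi:P\to M$, $\pi(\varphi)=\varphi(1)$, is a nonzero homomorphism of $\Vc$ modules, hence is onto. In particular $\GK P\geq\GK M$.

Let $\sum_pG_p\#\eta_p\in\Lambda^L(B_k\#\Vc)$. It sends $\varphi_{z,m}$ to the map
$$F\mapsto\sum_p\eta_p\,\mu(G_pFz)m-\varphi_{z,m}\Bigl(\sum_p\eta_p(G_pF)\Bigr).$$
The first sum lies in $S_{k+1}^Lm=0$. The second argument is zero, since it involves only first derivatives, along the diagonals, of functions in $\Lambda^2$. Hence $P$ is an $R_{k,L}$ module.

If $\varphi\in P$ vanishes on $B_k(sk^2L)$, then \eqref{CH} gives $S_k^L\varphi(F)=0$ for all $F\in B_k$, so $\varphi=0$. Restriction therefore embeds $(B_k(1)+C)^dP_0$ into $\Hom(B_k(sk^2L),M_{O(d)})$ for large $d$. Thus $\GK P\leq\GK M$. Integrality follows from Lemma~\ref{noeth}. Finally, $\GK M<2n$ forces $k=1$.
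\end{proof}

\begin{corollary}\label{minimal}
The simple $\Vc$ modules of dimension $n$ are exactly the nontrivial simple $\Vc$ module quotients of the simple holonomic $\AV$ modules.
\end{corollary}

\begin{proof}
Let $M$ be simple of dimension $n$. The module $P$ constructed above is holonomic, so by Corollary~\ref{hol} it has a simple submodule $P'$. Since $\pi(F\varphi)=\varphi(F)$, the kernel of $\pi$ contains no nonzero $\Ac$-submodule. Hence $\pi(P')=M$. Conversely, a nontrivial simple quotient of a holonomic module has dimension at most $n$, and equality holds by Corollary~\ref{bern}.
\end{proof}

When $X=\Ab^n$ and $\kf$ is uncountable, Billig and Rocha~\cite{BR1} proved that the simple holonomic $\AV$ modules are the tensor modules $Q\otimes W$, where $Q$ is a simple holonomic module over the Weyl algebra and $W$ is a simple finite-dimensional $\mathfrak{gl}_n$ module. By Corollary~\ref{minimal}, the simple modules of dimension $n$ over the Witt algebra $W_n$ are then exactly the nontrivial simple quotients of these tensor modules.

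\end{document}
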